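\documentclass[12pt,reqno,letterpaper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\parskip=10pt minus 2pt

\title[Automatic Realizations from a Norm Identity]
{Automatic Realizations of Galois Groups from a Norm Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    We derive from one explicit norm identity the automatic
    realizations of Min\'a\v{c}, Schultz, and Swallow for
    semidirect products $M\rtimes G$, with $G$ a cyclic $p$-group
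    and $M$ a cyclic $\Fp[G]$-module.
\end{abstract}


\maketitle

Inverse Galois theory asks which groups occur as Galois groups over
a given field, and the answers for different groups are not
independent.  One writes $A\implies B$, and speaks of an automatic
realization, if every field having a Galois extension with group $A$
also has one with group $B$.  This is clear when $B$ is a quotient
of $A$, but it can also happen when $B$ is much larger than $A$.
(Early examples, among cyclic groups, are due to Whaples \cite{Wh}.
See \cite{Je} and \cite{CMS} for others, and \cite{JLY} for
background on embedding problems.)

Min\'a\v{c}, Schultz, and Swallow \cite{MSS2} found an infinite
family of automatic realizations among nonabelian $p$-groups.  Their
proof rests on the decomposition of the Galois module
$K^\times/K^{\times p}$ for a cyclic extension $K/F$ of degree
$p^n$, which is the subject of the long inductive argument in
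\cite{MSS1}.  They carry the decomposition over to an eigenspace,
locate an exceptional summand, and compute Galois groups case by
case with the index of Waterhouse \cite{W}.  Schultz's later
generalization \cite{Sc} depends on the same decomposition.  Here we
prove the theorem without any structure theory for this module and
without induction.  We take two Lagrange resolvents $\alpha$ and
$\beta$ in the given extension, form the element
$y=\alpha\beta/\tau(\alpha)$ for a suitable automorphism $\tau$, and
observe that its norm telescopes.  The $p$th roots of the conjugates
of $y$ then yield the larger group.  Beyond basic Galois theory we
need only Hilbert~90 and, to dispense with roots of unity,
corestriction on $H^1$.

Fix a prime $p$ and an integer $n\ge 1$, write $G=\langle\sigma
\rangle$ for the cyclic group of order $p^n$, and put
$\rho:=\sigma-1\in\Fp[G]$.  For $1\le j\le p^n$ the group $G$ acts
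by multiplication on the ring $M_j:=\Fp[G]/\langle\rho^j\rangle$.

\begin{theorem}[{\cite[Theorem 1]{MSS2}}]\label{th:main}
    If $0\le i<n$ and $1\le c<p^{i+1}-p^i$, then
    \begin{equation*}
        M_{p^i+c}\rtimes G \implies M_{p^{i+1}}\rtimes G.
    \end{equation*}
\end{theorem}

Section~\ref{se:groups} reduces the theorem to lifting a character
to a cocycle.  Assuming that the base field contains a primitive
$p$th root of unity, we prove the norm identity in
Section~\ref{se:norm} and read off the cocycle in
Section~\ref{se:lift}.  Section~\ref{se:proof} completes the proof
over all fields.  The idea that a sufficiently long cyclic module
produces a norm comes from the ``Fixed Elements are Norms'' lemmas
of \cite[Lemmas 10--12]{MSS1} and, for $n=1$, from \cite{MS}, where
that case of the theorem is proved.  Our contribution is the direct
construction of the norm in Section~\ref{se:norm}; the other steps
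use standard techniques.

\section{Groups and Cocycles}\label{se:groups}

The ring $M_j$ has $\Fp$-basis $1,\rho,\dots,\rho^{j-1}$, and in it
$\sigma^d-1=\rho^d$ whenever $d$ is a power of $p$.  Let
$\varepsilon\colon M_j\to\Fp$ be the ring homomorphism with
$\varepsilon(\sigma)=1$.  We write $H_j:=M_j\rtimes G$, with product
$(v,\sigma^r)(v',\sigma^{r'})=(v+\sigma^rv',\sigma^{r+r'})$.  For
$j\le k$ the group $H_j$ is a quotient of $H_k$.  In particular
$\varepsilon$ induces a surjection $H_j\to H_1=\Fp\times G$.

Let $F$ be a field with separable closure $F_s$, and let
$\Gamma:=\Gal(F_s/F)$.  Maps defined on $\Gamma$ are understood to
be continuous.  Given a surjective homomorphism
$(\psi,\pi)\colon\Gamma\to\Fp\times G$, we let $\Gamma$ act on each
$M_j$ through $\pi$.

\begin{definition*}
    A \emph{lift} of $\psi$ to $M_j$ is a map $a\colon\Gamma\to M_j$
    that satisfies $\varepsilon\circ a=\psi$ and the cocycle
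    identity $a(gh)=a(g)+\pi(g)a(h)$.
\end{definition*}

\begin{proposition}\label{pr:onto}
    If $a$ is a lift of $\psi$ to $M_j$, then
    $(a,\pi)\colon\Gamma\to H_j$ is a surjective homomorphism.
    Hence $H_j$ is a Galois group over $F$.
\end{proposition}

\begin{proof}
    By the cocycle identity $(a,\pi)$ is a homomorphism, and its
    image maps onto $H_1$.  The kernel $\rho M_j$ of $H_j\to H_1$
    consists of commutators.  It therefore lies in every maximal
    subgroup of the $p$-group $H_j$, since these are normal of index
    $p$.  Thus no proper subgroup of $H_j$ maps onto $H_1$.
\end{proof}

\section{The Norm Identity}\label{se:norm}

The following notation remains in force for the rest of the paper.
Let $0\le i<n$, and put $q:=p^i$, $m:=p^{i+1}$, and $M:=M_{q+1}$.
Let $L\subset F_s$ be a Galois extension of $F$ with
$\Gal(L/F)=M\rtimes G$, and let $(\psi,\pi)$ be the composite
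$\Gamma\to M\rtimes G\to\Fp\times G$.  Let $E$ be the fixed field in
$L$ of $M\rtimes\langle\sigma^m\rangle$.  Then $E/F$ is cyclic of
degree $m$ with group $G/\langle\sigma^m\rangle$, and $g\in\Gamma$
acts on $E$ as $\pi(g)$.

We use Hilbert~90 in this form: for a subgroup $S$ of $\Gal(L/F)$
and a homomorphism $\chi\colon S\to F^\times$, there is $x\in
L^\times$ with $g(x)=\chi(g)x$ for all $g\in S$.  Indeed, by the
linear independence of automorphisms the Lagrange resolvent
$x=\sum_{g\in S}\chi(g)^{-1}g(u)$ is nonzero for some $u\in L$.

For $n=1$ the next statement is the classical norm condition for
Heisenberg extensions.  (See \cite[page~161]{JLY}.)

\begin{proposition}\label{pr:norm}
    Suppose that $F$ contains a primitive $p$th root of unity $\xi$.
    Then there exist $y\in E^\times$ and $\theta\in L^\times$ such
    that
    \begin{equation*}
        N_{E/F}(y)=\theta^p \qquad\text{and}\qquad
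        g(\theta)=\xi^{\psi(g)}\theta\quad\text{for all }g\in\Gamma.
    \end{equation*}
\end{proposition}

\begin{proof}
    As in \cite[\S 1]{MSS2}, let $\lambda\colon M\to\Fp$ give the
    coefficient of $\rho^q$, so that $\lambda(\rho^qv)=
    \varepsilon(v)$.  Say that $x\in L^\times$ has \emph{weight}
    $w\in M$ if
    \begin{equation*}
        (v,1)(x)=\xi^{\lambda(wv)}x\quad\text{for all }v\in M.
    \end{equation*}
    Weights add under multiplication.  Put $\tau:=(0,\sigma^{-1})\in
    \Gal(L/F)$.  Since $(v,1)\tau=\tau(\sigma v,1)$, if $x$ has
    weight $w$ then $\tau(x)$ has weight $\sigma w$.

    If $\sigma^dw=w$, then $(v,\sigma^r)\mapsto\xi^{\lambda(wv)}$ is
    a homomorphism on $M\rtimes\langle\sigma^d\rangle$, and
    Hilbert~90 gives an element of weight $w$ fixed by $\tau^d$.
    Now in $M$ we have
    \begin{equation*}
        \sigma^m-1=\rho^m=0 \qquad\text{and}\qquad
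        (\sigma^q-1)\rho=\rho^{q+1}=0.
    \end{equation*}
    Hence there exist $\alpha$ of weight $1$ fixed by $\tau^m$ and
    $\beta$ of weight $\rho$ fixed by $\tau^q$.  Set
    \begin{equation*}
        y:=\frac{\alpha\beta}{\tau(\alpha)},\qquad
        \theta:=\beta\,\tau(\beta)\cdots\tau^{q-1}(\beta).
    \end{equation*}

    The element $y$ is fixed by $\tau^m$ and has weight
    $1+\rho-\sigma=0$, so it lies in $E$.  The element $\theta$ is
    fixed by $\tau$ and has weight
    $(1+\sigma+\dots+\sigma^{q-1})\rho=\sigma^q-1=\rho^q$.  Thus
    $(v,\sigma^r)$ multiplies $\theta$ by $\xi^{\varepsilon(v)}$,
    which says that $g(\theta)=\xi^{\psi(g)}\theta$.  Finally,
    because $m=pq$ and $\tau^q(\beta)=\beta$,
    \begin{equation*}
        N_{E/F}(y)=\prod_{k=0}^{m-1}\tau^k(y)
        =\frac{\alpha}{\tau^m(\alpha)}\prod_{k=0}^{m-1}\tau^k(\beta)
        =\theta^p. \qedhere
    \end{equation*}
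\end{proof}

\section{The Lift}\label{se:lift}

We now let $\Gamma$ act on the $p$th roots of the conjugates of $y$.
This is the usual embedding of a Galois group in a wreath product,
or Shapiro's Lemma made explicit.  (The Galois groups of such
radical extensions are studied in \cite{W}.)

\begin{proposition}\label{pr:lift}
    Suppose that $F$ contains a primitive $p$th root of unity $\xi$.
    Then $\psi$ has a lift to $M_m$.
\end{proposition}

\begin{proof}
    Take $y$ and $\theta$ from Proposition~\ref{pr:norm}.  For each
    $k\in\Z/m\Z$ choose $z_k\in F_s$ with $z_k^p=\sigma^k(y)$.  Then
    $(\prod_k z_k)^p=\theta^p$, so after multiplying $z_0$ by a
    power of $\xi$ we have $\prod_k z_k=\theta$.

    If $g\in\Gamma$ and $\pi(g)=\sigma^r$, then $g(z_{k-r})$ is a
    $p$th root of $\sigma^k(y)$.  Since $\sigma^m=1$ in $M_m$, we
    may define $a_k(g)\in\Fp$ and $a(g)\in M_m$ by
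    \begin{equation*}
        g(z_{k-r})=\xi^{a_k(g)}z_k,\qquad
        a(g):=\sum_{k\in\Z/m\Z}a_k(g)\sigma^k.
    \end{equation*}
    Multiplying the first equation over all $k$ gives
    $g(\theta)=\xi^{\varepsilon(a(g))}\theta$, whence
    $\varepsilon\circ a=\psi$.  If also $h\in\Gamma$ and
    $\pi(h)=\sigma^{t}$, then
    \begin{equation*}
        gh(z_{k-r-t})=g\bigl(\xi^{a_{k-r}(h)}z_{k-r}\bigr)
        =\xi^{a_k(g)+a_{k-r}(h)}z_k.
    \end{equation*}
    Therefore $a_k(gh)=a_k(g)+a_{k-r}(h)$ for all $k$, and so
    $a(gh)=a(g)+\sigma^ra(h)$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{se:proof}

We recall that for an open subgroup $\hat\Gamma$ of index $s$ in
$\Gamma$, the corestriction $\cor\colon H^1(\hat\Gamma,A)\to
H^1(\Gamma,A)$ is natural in the discrete $\Gamma$-module $A$, and
that $\cor\circ\res$ is multiplication by $s$.  (See
\cite[Chapter~I, \S 5]{NSW}.)

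\begin{proof}
    Let $H_{q+c}$ be a Galois group over $F$.  Then so is its
    quotient $H_{q+1}$, and we obtain $L$, $E$, $\psi$, and $\pi$ as
    in Section~\ref{se:norm}.  By Proposition~\ref{pr:onto} it
    suffices to lift $\psi$ to $M_m$.

    Assume that $\chr F\neq p$.  Let $\xi\in F_s$ be a primitive
    $p$th root of unity and let $\hat\Gamma:=\Gal(F_s/F(\xi))$.  The
    index $s$ of $\hat\Gamma$ divides $p-1$, so $\hat\Gamma$ still
    maps onto the $p$-group $\Gal(L/F)$.  Proposition~\ref{pr:lift},
    applied to $L(\xi)/F(\xi)$, gives a lift $\hat a\colon
    \hat\Gamma\to M_m$ of $\res\psi$.  Let $a\colon\Gamma\to M_m$ be
    a cocycle in the class $s^{-1}\cor[\hat a]$.  In
    $H^1(\Gamma,\Fp)=\Hom(\Gamma,\Fp)$ we then have
    \begin{equation*}
        \varepsilon\circ a=s^{-1}\cor(\res\psi)=\psi,
    \end{equation*}
    so $a$ is a lift of $\psi$.

    If $\chr F=p$, we repeat Section~\ref{se:lift} additively.  By
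    the additive Hilbert~90 there is $\theta\in L$ with
    $g(\theta)=\theta+\psi(g)$ for all $g\in\Gamma$.  Then
    $\theta^p-\theta$ lies in $F$, and since $E/F$ is separable it
    is the trace of some $y\in E$.  For $k\in\Z/m\Z$ choose $z_k\in
    F_s$ with $z_k^p-z_k=\sigma^k(y)$.  Then $\sum_k z_k-\theta$ is
    a root of $X^p-X$, so after adding an element of $\Fp$ to $z_0$
    we have $\sum_k z_k=\theta$.  For $\pi(g)=\sigma^r$ define
    $a_k(g)\in\Fp$ by $g(z_{k-r})=z_k+a_k(g)$.  Summing over $k$
    gives $\sum_k a_k(g)=\psi(g)$, and applying $h$ and then $g$
    gives $a_k(gh)=a_k(g)+a_{k-r}(h)$.  Hence $a(g):=\sum_k
    a_k(g)\sigma^k$ is again a lift of $\psi$.
\end{proof}

\begin{remark*}
    The proof gives more than the statement.  The new extension
    contains the $(\Fp\times G)$-extension cut out by $(\psi,\pi)$,
    and when $\xi\in F$ it is the field $K(z_0,\dots,z_{m-1})$,
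    where $K$ is the fixed field of $M$ in $L$.

    We also recover Schultz's generalization to noncyclic modules
    \cite[\S 1]{Sc}:
    \begin{equation*}
        (M_{j_1}\oplus\dots\oplus M_{j_d})\rtimes G \implies
        (M_{m_1}\oplus\dots\oplus M_{m_d})\rtimes G,
    \end{equation*}
    where $m_\nu$ is the least power of $p$ with $m_\nu\ge j_\nu$.
    A realization of the first group gives a surjection
    $(\psi_1,\dots,\psi_d,\pi)\colon\Gamma\to\Fp^d\times G$.  Each
    $\psi_\nu$ has a lift $a_\nu$ to $M_{m_\nu}$, trivially if
    $j_\nu=1$ and by the argument above otherwise.  Then
    $(a_1,\dots,a_d,\pi)$ maps $\Gamma$ onto the second group, by
    the proof of Proposition~\ref{pr:onto}.
\end{remark*}

\end{document}
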